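\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of Hamidoune's conjecture on $n$-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a sequence with $n+k$ terms, $k\geq 1$, taking exactly $t$ values
in an abelian group of order $n$. Xia and Gao proved that if no $n$ terms of
$S$ add up to zero, then the sums of $n$ terms take at least $k+t-1$ values,
as Hamidoune had conjectured. We give a short proof from first principles,
in which one induction on $k$ replaces the earlier sumset estimates and case
analysis. The same proof gives the extension to arbitrary abelian groups due
to Gao, Grynkiewicz and Xia.
\end{abstract}

\section{Introduction}

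Let $G$ be an abelian group of order $n$, written additively. For a sequence
$S=(a_1,\ldots,a_m)$ over $G$, the set of its \emph{$n$-sums} is
$$
\Sigma_n(S)=\Big\{\sum_{i\in I}a_i : I\subset\{1,\ldots,m\},\ |I|=n\Big\}.
$$
Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} showed that $0$ is an $n$-sum once
$m\geq 2n-1$. More generally, Bollob\'as and Leader \cite{BL} showed that
there are at least $m-n+1$ distinct $n$-sums whenever $0$ is not among them,
and Yu \cite{Yu} found a short proof of their result. This note concerns the
following refinement, due to Xia and Gao \cite{XG}.

\begin{thm}\label{main}
Suppose that $G$ is an abelian group of order $n$, that $k\geq 1$, and that
$S$ is a sequence over $G$ of length $n+k$ with exactly $t$ distinct terms.
Then

(1) $0\in\Sigma_n(S)$, or

(2) $|\Sigma_n(S)|\geq k+t-1$.
\end{thm}

The cyclic case was conjectured by Hamidoune \cite{Ham}. The proof in
\cite{XG} passes to a zero-sum free subsequence and combines results of
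Scherk \cite{Sch}, Bovey, Erd\H{o}s and Niven \cite{BEN}, and Eggleton and
Erd\H{o}s \cite{EE} to reach the bound $k+t-2$. To gain the last unit it
examines the cases of equality, proves two lemmas on restricted sumsets, and
treats each $k\leq 4$ separately. Gao, Grynkiewicz and Xia \cite{GGX} later
extended the theorem to arbitrary abelian groups. As described in \cite{Gr},
their method combines the result of Eggleton and Erd\H{o}s with tools such as
the DeVos--Goddyn--Mohar theorem and the Partition Theorem. (Our account of
that work rests on the abstracts of \cite{GGX} and \cite{Gr}.)

We keep the passage to a zero-sum free subsequence from \cite{XG} and replace
everything after it by the short induction in Lemma \ref{key}. The idea is
that if a zero-sum free sequence had too few sums of at most $k$ terms, then
the set of these sums would be invariant under translation by every term.
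The only other ingredients are two standard lemmas, which we also prove, so
the argument relies on no quoted result. The theorem of \cite{GGX} follows at
no extra cost (Remark \ref{general}).

\section{Notations and preliminaries}

In this section $G$ is any abelian group. Sequences over $G$ are finite and
unordered, and are written as products, so that $0^hT$ consists of $h$ zeros
and the terms of $T$. We write $V\mid S$ when $V$ is a subsequence of $S$,
possibly empty, and $SV^{-1}$ for what is left when $V$ is removed. We use
\begin{itemize}
\item $|S|$ for the number of terms of $S$, and $\sigma(S)$ for their sum,
the empty sum being $0$;
\item $\supp(S)$ for the set of elements that occur in $S$;
\item $\mathsf h(S)$ for the largest number of times an element occurs in $S$.
\end{itemize}
A sequence is \emph{zero-sum free} if none of its nonempty subsequences has
sum $0$. For positive integers $n$ and $k$, put
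$$
\Sigma_n(S)=\{\sigma(V): V\mid S,\ |V|=n\},\qquad
P_k(S)=\{\sigma(V): V\mid S,\ |V|\leq k\}.
$$
In particular $P_k(S)$ contains $0$ and every term of $S$.

\medskip
The first lemma is Scherk's \cite{Sch}. The proof is the usual one by the
$e$-transform, for which see \cite{Na}.

\begin{lemma}\label{scherk}
Let $A_1,\ldots,A_r$ be finite subsets of $G$, each containing $0$. Suppose
that $a_1+\cdots+a_r=0$, with $a_i\in A_i$, only when every $a_i$ is $0$. Then
$$
|A_1+\cdots+A_r|-1\geq\sum_{i=1}^r(|A_i|-1).
$$
\end{lemma}

\begin{proof}
By induction on $r$ it is enough to treat two sets $A,B$. We induct on $|B|$,
the case $B=\{0\}$ being trivial. Take $b\in B\setminus\{0\}$. The sets $A$
and $A+b$ have the same size and only the first contains $0$, so
$e+b\notin A$ for some $e\in A$. Put
$$
C=\{c\in B: e+c\notin A\},\qquad A'=A\cup(e+C),\qquad B'=B\setminus C.
$$
Then $b\in C$, $0\notin C$ and $|A'|+|B'|=|A|+|B|$. For $c\in C$ and
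$y\in B'$ we have $e+y\in A$, so $(e+c)+y=(e+y)+c$ lies in $A+B$, and it is
nonzero because $c\neq0$. Hence $A'+B'\subset A+B$, and $A',B'$ satisfy the
hypothesis. Since $|B'|<|B|$, induction completes the proof.
\end{proof}

The second lemma is a form of a lemma of Gao \cite{Gao}; see
\cite[Lemma 2.3]{XG}. Splitting a sequence into sets in order to apply
Scherk's lemma is a standard device, used for instance in \cite{Yu}. Note
that the hypothesis $|\Sigma_n(S)|\leq n$ is automatic when $|G|=n$.

\begin{lemma}\label{pad}
Let $S=0^hT$ be a sequence over $G$ with $\mathsf h(T)\leq h+1$ and
$|\Sigma_n(S)|\leq n$. Then $\sigma(W)\in\Sigma_n(S)$ for every $W\mid T$
with $|W|\geq n-h$.
\end{lemma}

\begin{proof}
We induct on $|W|$. If $|W|\leq n$, append $n-|W|\leq h$ zeros to $W$.
Otherwise fix $R\mid W$ with $|R|=n+1$. It suffices to find $Z\mid R$ with
$\sigma(Z)=0$ and $1\leq|Z|\leq h+1$, since the induction hypothesis then
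applies to $WZ^{-1}$.

Suppose there is no such $Z$; in particular $0\notin\supp(R)$. Distribute the
terms of $R$ among $h+1$ possibly empty sets, with equal terms in different
sets, and adjoin $0$ to each set. Lemma \ref{scherk} applies to these sets,
and gives at least $n+1$ distinct elements $\sigma(V)$ with $V\mid R$ and
$1\leq|V|\leq h+1$. For each such $V$, the subsequence $0^{|V|-1}RV^{-1}$ of
$S$ has length $n$ and sum $\sigma(R)-\sigma(V)$. Thus
$|\Sigma_n(S)|\geq n+1$, which is impossible.
\end{proof}

The third lemma is the main step. Its proof does not use the other two.

\begin{lemma}\label{key}
If $U$ is a zero-sum free sequence over $G$ and $1\leq k<|U|$, then
$$
|P_k(U)|\geq k+|\supp(U)|.
$$
\end{lemma}

\begin{proof}
Write $X=P_k(U)$ and $s=|\supp(U)|$. We induct on $k$. For $k=1$ the set
$X=\{0\}\cup\supp(U)$ has $1+s$ elements. Let $k\geq2$, and suppose that
$|X|\leq k+s-1$.

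Let $u$ be any term of $U$. Since $U$ is zero-sum free,
$$
u+P_{k-1}(Uu^{-1})\subset X\setminus\{0\}.
$$
The right side has at most $k+s-2$ elements. By induction, the left side has
at least $k-1+|\supp(Uu^{-1})|\geq k+s-2$. So the two sides are equal, and
$|\supp(Uu^{-1})|=s-1$. The latter says that $u$ occurs only once in $U$.
The former, together with $P_{k-1}(Uu^{-1})\subset X$, gives
\begin{equation}\label{step}
x-u\in X\qquad\text{for all } x\in X\setminus\{0\}
\text{ and all } u\in\supp(U).
\end{equation}

The conclusion of \eqref{step} holds for $x=0$ as well. Indeed, given a term
$u$, choose a term $v\neq u$, which is possible because $u$ occurs only once
and $|U|\geq2$. As $v\in X\setminus\{0\}$, two applications of \eqref{step}
give
$$
v-u\in X\setminus\{0\}\qquad\text{and then}\qquad -u=(v-u)-v\in X.
$$

Thus $X-u\subset X$ for every term $u$, and so $X+u=X$ because $X$ is finite.
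Starting from $0\in X$ and adding the terms of $U$ one at a time, we get
$\sigma(U)\in X$. That is, $\sigma(U)=\sigma(V)$ for some $V\mid U$ with
$|V|\leq k<|U|$. Then $UV^{-1}$ is nonempty and has sum $0$, although $U$ is
zero-sum free.
\end{proof}

\begin{rem}
When $|G|=n$, the inequality in Lemma \ref{key} is the case
$S=0^{n+k-|U|}U$ of Theorem \ref{main}. What we believe to be new is the
proof just given, not the inequality.
\end{rem}

\section{Proof of Theorem \ref{main}}

The reduction to Lemma \ref{key} follows \cite{XG}: our $U$ is the sequence
called $T_1$ there, and the exchange argument below is Claim 1 of that paper.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $0\notin\Sigma_n(S)$. Since $ng=0$ for all $g\in G$, subtracting
a most frequent term from every term of $S$ changes neither $\Sigma_n(S)$ nor
$t$. So we may write $S=0^hT$, where
\begin{equation}\label{setup}
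0\notin\supp(T),\qquad \mathsf h(T)\leq h+1,\qquad
0\notin\Sigma_n(S),\qquad |\Sigma_n(S)|\leq n.
\end{equation}
Here $|\supp(T)|=t-1$ and $|T|=n-h+k$. Removing at most $k$ terms from $T$
leaves at least $n-h$, so Lemma \ref{pad} gives
\begin{equation}\label{incl}
\sigma(T)-P_k(T)\subset\Sigma_n(S).
\end{equation}
In particular $\sigma(T)\notin P_k(T)$.

Let $U$ be a shortest subsequence of $T$ with $\sigma(U)=\sigma(T)$. Then
$|U|>k$, and $U$ is zero-sum free by minimality. Put
$D=\supp(T)\setminus\supp(U)$.

The sets $D$ and $P_k(U)$ are disjoint. For suppose that $x\in D$ and
$x=\sigma(V)$ with $V\mid U$. As $x$ is neither $0$ nor a term of $U$, we have
$|V|\geq2$. Exchanging $V$ for $x$ then gives a subsequence $xUV^{-1}$ of $T$
that is shorter than $U$ and has the same sum, contrary to the choice of $U$.

Both $D$ and $P_k(U)$ lie in $P_k(T)$. By \eqref{incl} and Lemma \ref{key},
\[
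|\Sigma_n(S)|\geq|P_k(U)|+|D|\geq k+|\supp(U)|+|D|=k+t-1. \qedhere
\]
\end{proof}

\begin{rem}\label{general}
The order of $G$ was used only to arrange \eqref{setup}. We therefore also
obtain the theorem of \cite{GGX}: \emph{if $G$ is any abelian group,
$n,k\geq1$, $S$ is a sequence over $G$ of length $n+k$ with exactly $t$
distinct terms, and $g$ is a term occurring at least $\mathsf h(S)-1$ times,
then}
$$
ng\in\Sigma_n(S)\qquad\text{\emph{or}}\qquad
|\Sigma_n(S)|\geq\min\{n+1,\ k+t-1\}.
$$
Indeed, suppose that $ng\notin\Sigma_n(S)$ and $|\Sigma_n(S)|\leq n$.
Subtracting $g$ from every term translates $\Sigma_n(S)$ by $-ng$ and produces
a sequence $0^hT$ satisfying \eqref{setup}. The proof above then gives
$|\Sigma_n(S)|\geq k+t-1$.
\end{rem}

\end{document}
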